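\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\Proof}{\noindent {\it Proof. }}
\newcommand{\finesp}{\hspace*{\fill} $\Box$\vspace{0.5\baselineskip}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Hol}{{\cal H}}
\newcommand{\Hwbu}{{\cal H}_{wbu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Homomorphisms on weakly continuous\\ holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Banach space $X$ and a complex homomorphism on the entire
functions on $X$, continuous for the compact open topology, which vanishes on
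$X^*$ but not on a certain quadratic polynomial that is weakly uniformly
continuous on bounded sets. Thus the spectrum of the algebra of weakly
uniformly continuous entire functions can be larger than the bidual. The space
may be taken inside $c_0$, or separable and reflexive. As applications, we show
that the Oka--Weil theorem fails in $X$, that finitely many polynomials without
common zeros in the unit ball can generate a proper ideal of holomorphic
functions, and that the first Cousin problem is not always solvable on the unit
ball of a separable Banach space. On the other hand, on a UMD space all the
continuous homomorphisms on weakly uniformly continuous entire functions are
evaluations, with or without the approximation property.
\end{abstract}

The purpose of this paper is to decide whether a homomorphism on weakly
continuous holomorphic functions is determined by its values on the linear
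forms. Given a complex Banach space $X$, let $\Hwbu(X)$ be the Fr\'echet algebra
of entire functions which are weakly uniformly continuous on bounded sets
\cite{AHV,AP}. Gonz\'alez and Guti\'errez \cite{GG} proved that these are
exactly the entire functions that factor through a compact operator. Each of
them extends to $X^{**}$, weak-star continuously on bounded sets, so every point
of $X^{**}$ defines a continuous homomorphism on $\Hwbu(X)$.

If $X^*$ has the approximation property, the polynomials of finite type are
dense in $\Hwbu(X)$ \cite{AP}, and there are no other continuous homomorphisms.
Two classical theorems have a similar hypothesis. If $X$ has the approximation
property, every homomorphism on the algebra $\Hol(X)$ of all entire functions
which is continuous for the compact open topology is an evaluation \cite{Is},
and the Oka--Weil theorem holds in $X$ \cite{Mu,No}. Aron, Cole and Gamelin
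\cite{ACG} showed that the polynomials of finite type need not be dense. This
does not by itself give a new homomorphism and, to our knowledge, it has
remained unknown whether the approximation property can be dropped from these
three statements. We show that it cannot be dropped from any of them.

The paper has three sections. The first one is finite dimensional. Its main
result (Theorem~\ref{key}) provides sets which contain the origin in their
polynomial hulls, and whose points carry labels. A bilinear form is close to $1$
on two points of different sets whenever their labels agree. What matters is
that a fixed number of labels serves for arbitrarily many sets.

In Section~\ref{counter} we obtain a Banach space $X$, a compact set
$K\subset X$, a $2$-homogeneous polynomial $P\in\Hwbu(X)$ and a homomorphism
$\phi$ on $\Hol(X)$ such that
$$
|\phi(f)|\leq\sup_K|f|\, ,\qquad \phi|_{X^*}=0\, ,\qquad \phi(P)=1
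$$
(Theorem~\ref{main}). The idea is the following. A normalized vector of random
signs has sum of squares equal to $1$, and it can be placed in coordinates on
which prescribed linear forms vanish. Averaging over such vectors imitates
$\phi$, but they do not stay in a compact set. We dominate the averages by
suprema over sums in which random steps alternate with steps governed by the
maximum principle. Theorem~\ref{key} allows us to refine these sums indefinitely,
with summable changes.

Section~\ref{appl} contains the applications. The Oka--Weil theorem fails in
$X$, even for a locally constant function. For every equivalent norm on $X$,
there are finitely many polynomials, bounded away from a common zero on the open
unit ball, for which the B\'ezout equation has no holomorphic solution at all.
The cluster value theorem, studied in \cite{ACGLM,JO}, fails at the centre of
that ball. We also find a ball $\Omega$ with $H^1(\Omega,{\cal O})\neq 0$. By a
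theorem of Lempert \cite{Le}, this cannot happen in a space with an
unconditional basis. We end with a positive result for UMD spaces. It applies to
Davie's subspaces of $\ell_p$ \cite{Da}, and shows that the mere failure of the
approximation property does not account for our example.

Several ideas are borrowed. The telescoping estimates follow the pattern of the
examples of Enflo \cite{En} and Davie \cite{Da}. Analytic functions defined by an
order on the characters of a torus go back to Helson and Lowdenslager \cite{HL}.
The reduction of many labels to few by a chain of choices was suggested by
Vershik's nonstandard filtrations \cite{Ve}. Lemma~\ref{signs} is a standard
construction of small-bias sets (see \cite{NN}).\vspace{.5\baselineskip}

All spaces are complex, polynomials need not be homogeneous, and homomorphisms
are scalar valued and nonzero. We write $\T$ for the unit circle, $\F_2$ for the
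field with two elements, and $\E$ for expectation. Integrals on tori are taken
with respect to Haar probability. If $K$ is a compact subset of a Banach space,
$\|f\|_K$ is the supremum of $|f|$ on $K$, and ${\cal P}(K)$ is the closure in
$C(K)$ of the continuous polynomials. The Taylor series at the origin of a
holomorphic function on a balanced open set converges uniformly on compact
subsets. For this and other basic facts, see \cite{Mu}.

\section{Bilinear forms on labelled sets}

This section contains the two finite dimensional tools of the construction.

\begin{Def}
{\rm A {\it quadratic space\/} is a finite dimensional vector space with a
symmetric bilinear form $\la\cdot,\cdot\ra$, possibly degenerate. A bounded
subset $F$ of a finite dimensional space {\it surrounds the origin\/} if
$|Q(0)|\leq\sup_F|Q|$ for every polynomial $Q$.}
\end{Def}

Direct sums of quadratic spaces are understood to be orthogonal, and tensor
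products carry the product form. On $\C^N$ we use the form $\sum x_ay_a$, without
conjugates. A linear image of a set which surrounds the origin has the same
property.

\begin{Th}
\label{key}
Let $0<\eta<1$. There are a finite set $H$ and numbers $\theta_h\in\T$
$(h\in H)$, with $\sum\theta_h^2=0$, having the following property. For every
finite set $S$ there are a quadratic space $W$ and bounded sets
$F_{s,h}\subset\T\times W$ $(s\in S,\ h\in H)$ such that:

{\rm (a)} for each $s$, the set $\bigcup_hF_{s,h}$ surrounds the origin of
$\C\times W$;

{\rm (b)} $|\zeta-\theta_h|\leq\eta$ whenever $(\zeta,w)\in F_{s,h}$;

{\rm (c)} if $(\zeta,w)\in F_{s,h}$ and $(\zeta',w')\in F_{s',h'}$, then
$|1-\la w,w'\ra|\leq 2$; if moreover $s\neq s'$ and $h=h'$, then
$|1-\la w,w'\ra|\leq\eta$.
\end{Th}

\Proof
For $j\geq2$, put $m_j:=2^j$ and $L_j:=13j^4$. Let $S_j$ be the set of linear
orders on $\{1,\ldots,m_j\}$, and $H_j$ the set of $m_j$-tuples of $L_j$-th roots
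of unity. For $z\in\T^{m_j}$, choose $[z]\in H_j$ with
$|z_a-[z]_a|\leq\pi/L_j$ for all $a$. We first pass from $S_j$ to $H_j$, and then
compose these passages.

Fix $j$, put $\beta:=1-j^{-2}$, and consider
$$
B(\lambda):=(1-\lambda)\sum_{r=0}^{R-1}(\beta\lambda)^r
=1-\sum_{r=1}^{R}c_r\lambda^r\, .
$$
For $\lambda\in\T$ we have
$$
|1-\beta\lambda|^2=(1-\beta)^2+\beta|1-\lambda|^2
\geq\frac{(1+\beta)^2}{4}\,|1-\lambda|^2\, .
$$
Since $2/(1+\beta)<1+j^{-2}$, we can take $R$ so large that
\begin{equation}
\label{B}
|B(\lambda)|\leq 1+j^{-2}\, ,\qquad |B(\lambda)|\leq j^2|1-\lambda|
\qquad(\lambda\in\T)\, .
\end{equation}
For each unordered pair of distinct orders $s,s'\in S_j$, choose indices $a,b$
such that $a$ comes after $b$ in $s$ and before $b$ in $s'$. Put
$$
\chi_{s,s'}(z):=z_a\overline{z_b}\, ,\qquad
\chi_{s',s}(z):=z_b\overline{z_a}\, .
$$
Let $W_j$ have a basis $e(s,s',r)$, where $s\neq s'$ and $1\leq r\leq R$. Set
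$\la e(s,s',r),e(s',s,r)\ra:=c_r$, and let all other products of basis vectors
be zero. Define
$$
w_j(s,z):=\sum_{s'\neq s}\sum_{r=1}^R\chi_{s,s'}(z)^r\,e(s,s',r)
\qquad(s\in S_j,\ z\in\T^{m_j})\, .
$$
Then $1-\la w_j(s,z),w_j(s',z')\ra$ equals $1$ if $s=s'$, and equals $B(\lambda)$,
with $\lambda=\chi_{s,s'}(z)\chi_{s',s}(z')$, if $s\neq s'$. When $[z]=[z']$, we
have $|1-\lambda|\leq4\pi/L_j<j^{-4}$. By (\ref{B}),
\begin{equation}
\label{one}
|1-\la w_j(s,z),w_j(s',z')\ra|\leq
\begin{cases}
1+j^{-2}&\text{always,}\\
j^{-2}&\text{if $s\neq s'$ and $[z]=[z']$.}
\end{cases}
\end{equation}
Consider the nontrivial characters $z^\alpha$ of $\T^{m_j}$ whose last nonzero
exponent, in the order $s$, is positive. They are closed under multiplication,
have mean zero, and include $z_1$ and all the $\chi_{s,s'}$. Hence, for every
polynomial $Q$ on $\C\times W_j$,
\begin{equation}
\label{mean}
\int Q(z_1,w_j(s,z))\,dz=Q(0)\, .
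\end{equation}

For all large $j$, we have
$$
|H_{j+1}|=L_{j+1}^{2m_j}\leq(m_j/e)^{m_j}\leq m_j!=|S_j|\, .
$$
Fix $i\geq2$ so that this holds for $j\geq i$, and so that $2i^{-2}\leq\eta$ and
$\prod_{j\geq i}(1+j^{-2})\leq2$. For $j\geq i$, identify $H_{j+1}$ with a subset
of $S_j$. Put $H:=H_i$, and let $\theta_h$ be the first coordinate of $h$. Then
$\sum\theta_h^2=0$.

We show by induction on $J\geq i$ that, for $S=S_J$, there are sets satisfying
(a), (b) and (c), with the bounds $2$ and $\eta$ in (c) replaced by
$$
\mu_J:=\prod_{j=i}^J(1+j^{-2})\qquad\text{and}\qquad\mu_J\,i^{-2}\, .
$$
This is enough, since every finite set can be identified with a subset of some
$S_J$. For $J=i$, take
$$
F_{s,h}:=\{(z_1,w_i(s,z)):[z]=h\}\, ,
$$
and use (\ref{one}) and (\ref{mean}).

Suppose that $W$ and the sets $F_{s,h}$ have been found for $S_J$. Let
$$
W^+:=W_{J+1}\oplus W\oplus(W_{J+1}\otimes W)\, ,
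$$
with the sign of the form reversed on the last summand. For $s\in S_{J+1}$, let
$F^+_{s,h}$ consist of all the pairs $(\zeta,w^+)$ with
$$
w^+=(v,w,v\otimes w)\, ,\qquad v=w_{J+1}(s,z)\, ,\qquad(\zeta,w)\in F_{[z],h}\, ,
$$
where $z\in\T^{m_{J+1}}$. This makes sense because $[z]\in H_{J+1}\subset S_J$.
Condition (b) is clear.

Let $Q$ be a polynomial on $\C\times W^+$ whose modulus is at most $1$ on
$\bigcup_hF^+_{s,h}$. For fixed $z$, the induction hypothesis, applied to the
polynomial $(\zeta,w)\mapsto Q(\zeta,v,w,v\otimes w)$, gives $|Q(0,v,0,0)|\leq1$.
Integrating in $z$ and using (\ref{mean}), we get $|Q(0)|\leq1$. This proves (a).

Finally, for two such vectors,
$$
1-\la w^+,w'^+\ra=(1-\la v,v'\ra)(1-\la w,w'\ra)\, ,
$$
which has modulus at most $\mu_{J+1}$. Let $s\neq s'$ and $h=h'$. If $[z]=[z']$,
the two factors are bounded by $(J+1)^{-2}$ and $\mu_J$. If $[z]\neq[z']$, they
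are bounded by $1+(J+1)^{-2}$ and $\mu_J\,i^{-2}$. In both cases the product is at
most $\mu_{J+1}\,i^{-2}$.
\finesp

The second tool gives many almost orthogonal families of sign vectors, all with
the same moments up to a given degree.

\begin{Lem}
\label{signs}
Let $k,n$ be natural numbers and $\gamma>0$. For every sufficiently large $M$,
putting $N:=M^2$, there are vectors
$$
y(\lambda,l)\in\{\pm N^{-1/2}\}^N\qquad(\lambda\in\F_2^{nM},\ l\in\F_2^M)
$$
such that:

{\rm (a)} $|\la y(\lambda,l),y(\lambda',l')\ra|\leq\gamma$ whenever
$(\lambda,l)\neq(\lambda',l')$;

{\rm (b)} for each $\lambda$ and each polynomial $Q$ on $\C^N$ of degree at most
$k$, the mean of $Q(y(\lambda,l))$ over $l$ equals the mean of $Q$ over
$\{\pm N^{-1/2}\}^N$.
\end{Lem}

\Proof
Choose $g_a=(g'_a,g''_a)\in\F_2^{nM}\times\F_2^M$ $(1\leq a\leq N)$ independently
and uniformly, and put
$$
y(\lambda,l)_a:=N^{-1/2}(-1)^{\lambda\cdot g'_a+l\cdot g''_a}\, .
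$$
Each product in (a) has the form $N^{-1}\sum_a(-1)^{\xi\cdot g_a}$, with
$\xi\neq0$. By Hoeffding's inequality, (a) fails with probability at most
$2^{(n+1)M+1}e^{-\gamma^2N/2}$. Checking on monomials, we see that (b) holds if
$\sum_{a\in I}g''_a\neq0$ for every nonempty set $I$ of at most $k$ indices. This
fails with probability at most $(N+1)^k2^{-M}$. Both bounds tend to zero as
$M\to\infty$.
\finesp

\section{A counterexample}
\label{counter}

We now build the homomorphism. The compact set which carries it will be the
closure of the sets of outcomes of a sequence of trees.

A {\it tree\/} in a quadratic space $V$ is given by finite alphabets
${\cal A}_1,\ldots,{\cal A}_T$ and a bounded set $E_\sigma\subset V$ for each word
$\sigma\in{\cal A}_1\times\cdots\times{\cal A}_t$ $(1\leq t\leq T)$. The indices
$t$ are called {\it times}. We write $\sigma|t$ for the first $t$ letters of
$\sigma$, and $\rho l$ for the word $\rho$ followed by the letter $l$. An
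{\it outcome along\/} a word $\sigma$ of length $T$ is a sum
$e_1+\cdots+e_T$, with $e_t\in E_{\sigma|t}$ for all $t$.

For $k\geq1$, put
$$
n_k:=16^{k+2}\, ,\qquad\eta_k:=1/n_k\, ,\qquad
\gamma_k:=\eta_k/|H^{(k)}|^2\, ,
$$
where $H^{(k)}$ is the set given by Theorem~\ref{key} for $\eta=\eta_k$.

\begin{Def}
\label{level}
{\rm Let $n=n_k$, and let $V=V'\oplus U$, where $U$ is the direct sum of $n$
copies of some $\C^N$. A tree in $V$ has {\it level\/} $k$ if there are times
$t_1<\cdots<t_n$, called {\it random}, such that:

(a) if $t$ is not random and $\rho$ has length $t-1$, then $\bigcup_lE_{\rho l}$
is contained in $V'$ and surrounds the origin;

(b) ${\cal A}_{t_i}\supset H^{(k)}$, and if $\sigma$ has length $t_i$, then
$E_\sigma=\{n^{-1/2}y_\sigma\}$, where $y_\sigma$ lies in the $i$-th copy of
$\C^N$ and has coordinates $\pm N^{-1/2}$; moreover,
$|\la y_\sigma,y_{\sigma'}\ra|\leq\gamma_k$ for $\sigma\neq\sigma'$;

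(c) if $\rho$ has length $t_i-1$ and $Q$ is a polynomial on $V$ of degree at most
$k$, then the mean of $Q(y_{\rho l})$ over $l\in{\cal A}_{t_i}$ is $\E\,Q(Y^i)$.

Here $Y^1,\ldots,Y^n$ are independent, and $Y^i$ is uniformly distributed on
$\{\pm N^{-1/2}\}^N$ in the $i$-th copy of $\C^N$.}
\end{Def}

Conditions (b) and (c) can always be arranged, once the positions of the random
times and the alphabets at the other times have been fixed. Indeed, take $M$ in
Lemma~\ref{signs} so large that $2^M$ exceeds both $|H^{(k)}|$ and the product of
the sizes of those alphabets. Use $\F_2^M$ as the alphabet at each random time,
and identify $H^{(k)}$ with a subset of it. There are at most $2^{nM}$ words
$\rho$ of length $t_i-1$. We can therefore index them by distinct $\lambda$, and
put $y_{\rho l}:=y(\lambda,l)$. In particular, there is a tree of level $1$ all of
whose times are random, with $V'=\{0\}$.

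The random vector $Y:=n^{-1/2}(Y^1+\cdots+Y^n)$ associated to a tree of level $k$
is orthogonal to $V'$, and satisfies $\la Y,Y\ra=1$.

\begin{Prop}
\label{moments}
Let $C$ be the set of outcomes of a tree of level $k$. Then
$|\E\,Q(Y)|\leq\sup_C|Q|$ for every polynomial $Q$ on $V$ of degree at most $k$.
\end{Prop}

\Proof
Put $Q_T:=Q$. If $t$ is not random, let $Q_{t-1}:=Q_t$. If $t=t_i$, let
$Q_{t-1}(x):=\E\,Q_t(x+n^{-1/2}Y^i)$. All these polynomials have degree at most
$k$, and $Q_0(0)=\E\,Q(Y)$. For every $x\in V$ and every word $\rho$ of length
$t-1$, condition (a) or (c) of Definition~\ref{level} gives
$$
|Q_{t-1}(x)|\leq\sup\{|Q_t(x+e)|:l\in{\cal A}_t,\ e\in E_{\rho l}\}\, .
$$
Apply this successively for $t=1,\ldots,T$.
\finesp

The next result raises the level while changing the outcomes very little, as
measured by the bilinear form.

\begin{Prop}
\label{refine}
Let a tree of level $k$ in $V=V'\oplus U$ be given, with set of outcomes $C$.
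There is a tree of level $k+1$ in a space
$\widetilde V=\widetilde V'\oplus\widetilde U$, with $V\subset\widetilde V'$, whose
set of outcomes $\widetilde C$ satisfies $\widetilde C\subset C+D$ for some set
$D\subset\widetilde C-C$ orthogonal to $V'$, and such that
$$
|\la d,x\ra|\leq3\eta_k\, ,\qquad|\la d,d'\ra|\leq19\eta_k
\qquad(d,d'\in D,\ x\in C)\, .
$$
\end{Prop}

\Proof
Write $n,\eta,\gamma,H$ for $n_k,\eta_k,\gamma_k,H^{(k)}$. Replace each random
time $t_i$ by a {\it block\/} of seventeen times. The first sixteen are random
times of the new tree. The last one is not random, and has alphabet $H$. The
other old times keep their alphabets. There are $16n=n_{k+1}$ new random times,
and we choose their alphabets and vectors $\tilde y_\omega\in\widetilde U$ as
explained after Definition~\ref{level}. Deleting from a new word $\omega$ the
letters at the new random times, we obtain an old word $\pi\omega$.

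Let $S$ be the set of all new words which end at the sixteenth time of some
block. Let $W$ and $F_{s,h}$ be given by Theorem~\ref{key} for this $S$. Let
$\Sigma$ be the quadratic space with basis $(u_s)_{s\in S}$ and
$$
\la u_s,u_{s'}\ra:=
\begin{cases}
1&\text{if $s\neq s'$ and $\pi s=\pi s'$,}\\
0&\text{otherwise.}
\end{cases}
$$
Put $\widetilde V':=V\oplus(\Sigma\otimes W)$. If a new word $\omega$ ends at one
of the old nonrandom times, put $\widetilde E_\omega:=E_{\pi\omega}$. For $s\in S$
and $h\in H$, put
$$
\widetilde E_{sh}:=\Bigl\{n^{-1/2}\Bigl(\zeta\sum_{g\in H}\overline{\theta_g}\,
y_{(\pi s)g}+u_s\otimes w\Bigr):(\zeta,w)\in F_{s,h}\Bigr\}\, .
$$
The set $\bigcup_h\widetilde E_{sh}$ is a linear image of $\bigcup_hF_{s,h}$, so
it surrounds the origin. Hence the new tree has level $k+1$.

Consider an outcome $\tilde x$ along a new word $\omega$, and put
$\sigma:=\pi\omega$. Let $s_i\in S$ be the initial part of $\omega$ ending at the
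sixteenth time of the $i$-th block, let $h_i$ be the next letter, and let
$(\zeta_i,w_i)\in F_{s_i,h_i}$ be the pair used there. Put $\rho_i:=\pi s_i$ and
$\sigma_i:=\rho_ih_i=\sigma|t_i$. Let $x$ be the old outcome along $\sigma$ which
uses the same vectors as $\tilde x$ at the old nonrandom times. Then
$$
d:=\tilde x-x=n^{-1/2}\sum_{i=1}^n(p_i+q_i+r_i)\, ,
$$
where
$$
p_i:=\sum_{g\in H}\bigl(\zeta_i\overline{\theta_g}-\delta_{g,h_i}\bigr)\,
y_{\rho_ig}\, ,\qquad q_i:=u_{s_i}\otimes w_i\, ,
$$
and $r_i$ is one fourth of the sum of the sixteen vectors $\tilde y$ used in the
$i$-th block. Let $D$ be the set of all the vectors $d$ obtained in this way. It
is orthogonal to $V'$. Note that all the coefficients of $p_i$ have modulus at
most $1$, and the one with $g=h_i$ has modulus at most $\eta$.

Let $x'\in C$ be an outcome along an old word $\sigma'$. Then
$$
\la d,x'\ra=\frac1n\sum_{i=1}^n\la p_i,y_{\sigma'|t_i}\ra\, .
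$$
If the first difference between $\sigma$ and $\sigma'$ occurs at time $t_i$, the
$i$-th term has modulus at most $1+|H|\gamma\leq1+\eta$. Every other term has
modulus at most $\eta+|H|\gamma\leq2\eta$. Therefore
$|\la d,x'\ra|\leq2\eta+1/n=3\eta$.

Now let $d'$ be a second element of $D$, and mark its data with primes. Vectors
of different types, or from different blocks, are orthogonal. So
$$
\la d,d'\ra=\frac1n\sum_{i=1}^n
\bigl(\la p_i,p'_i\ra+\la q_i,q'_i\ra+\la r_i,r'_i\ra\bigr)\, .
$$
Up to an error of at most $|H|^2\gamma=\eta$, the product $\la p_i,p'_i\ra$ is zero
if $\rho_i\neq\rho'_i$. If $\rho_i=\rho'_i$ it is, up to the same error,
$$
\sum_{g\in H}\bigl(\zeta_i\overline{\theta_g}-\delta_{g,h_i}\bigr)
\bigl(\zeta'_i\overline{\theta_g}-\delta_{g,h'_i}\bigr)
=\delta_{h_i,h'_i}-\zeta_i\overline{\theta_{h'_i}}
-\zeta'_i\overline{\theta_{h_i}}\, ,
$$
where we have used $\sum\theta_g^2=0$. Hence $|\la p_i,p'_i\ra|\leq3+\eta$ in all
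cases, and $|\la p_i,p'_i\ra+1|\leq3\eta$ if $\sigma_i=\sigma'_i$. We also have
$|\la q_i,q'_i\ra|\leq3$ and $|\la r_i,r'_i\ra|\leq1$.

Call $i$ {\it exceptional\/} if the first difference between $\omega$ and
$\omega'$ occurs in the $i$-th block, or if the first difference between $\sigma$
and $\sigma'$ occurs at time $t_i$. There are at most two exceptional indices,
and each contributes at most $7+\eta$ to the sum. For any other $i$, one of the
following holds.

(1) The words $\omega,\omega'$ agree up to the end of the $i$-th block. Then
$\sigma_i=\sigma'_i$, $\la q_i,q'_i\ra=0$ and $\la r_i,r'_i\ra=1$.

(2) They differ before that block, and $\sigma_i=\sigma'_i$. Then
$|\la r_i,r'_i\ra|\leq\gamma_{k+1}\leq\eta$. Since $s_i\neq s'_i$,
$\pi s_i=\pi s'_i$ and $h_i=h'_i$, Theorem~\ref{key} gives
$|\la q_i,q'_i\ra-1|\leq\eta$.

(3) They differ before that block, and $\rho_i\neq\rho'_i$. Then
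$|\la p_i,p'_i\ra|\leq\eta$, $\la q_i,q'_i\ra=0$ and $|\la r_i,r'_i\ra|\leq\eta$.

In each case the contribution of $i$ has modulus at most $5\eta$. We conclude that
$|\la d,d'\ra|\leq5\eta+14/n=19\eta$.
\finesp

We can now prove the main result. Condition (c) will be needed only for
Theorem~\ref{okaweil}.

\begin{Th}
\label{main}
There are a Banach space $X$, a continuous symmetric bilinear form
$\la\cdot,\cdot\ra$ on $X$, a compact set $K\subset X$ and a homomorphism $\phi$ on
$\Hol(X)$ such that the polynomial $P(x):=\la x,x\ra$ belongs to $\Hwbu(X)$ and,
with $\delta:=1/100$:

{\rm (a)} $|\phi(f)|\leq\|f\|_K$ for all $f\in\Hol(X)$;

{\rm (b)} $\phi$ vanishes on $X^*$, and $\phi(P)=1$;

{\rm (c)} $\|P-1\|_K\leq\delta$, and $K$ is the union of finitely many nonempty
compact sets $K_\tau$ such that, for $x\in K_\tau$ and $x'\in K_{\tau'}$,
$$
\re\la x,x'\ra\in
\begin{cases}
[\frac12-\delta,\,1+\delta]&\text{if $\tau=\tau'$,}\\
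[-\delta,\,\frac12+\delta]&\text{if $\tau\neq\tau'$.}
\end{cases}
$$
The space $X$ can be chosen to be a closed subspace of $c_0$. It can also be
chosen separable and reflexive.
\end{Th}

\Proof
Start with a tree of level $1$ all of whose times are random, and apply
Proposition~\ref{refine} repeatedly. We obtain trees of level $k$ in an increasing
sequence of quadratic spaces $V_k$, with sets of outcomes $C_k$ and random vectors
$Y_k$. For $k\geq2$, the vector $Y_k$ is orthogonal to $V_{k-1}$. We also obtain
bounded sets $D_k\subset C_{k+1}-C_k$. Putting $D_0:=C_1$, we have
\begin{equation}
\label{sum}
C_k\subset D_0+D_1+\cdots+D_{k-1}\, .
\end{equation}
For $k\geq2$, the set $D_k$ is orthogonal to $V_{k-1}$. Hence, if $k\geq1$,
$d\in D_k$ and $d'\in D_i$,
\begin{equation}
\label{tri}
|\la d,d'\ra|\leq
\begin{cases}
19\eta_k&\text{if $i=k$,}\\
3\eta_k&\text{if $i=k-1$,}\\
0&\text{if $i\leq k-2$.}
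\end{cases}
\end{equation}
Since the products of elements of $D_0$ have modulus at most $1$, it follows that
$|\la d,d'\ra|\leq4^{-k}4^{-i}$ for all $i,k\geq0$, $d\in D_k$ and $d'\in D_i$.

{\it The space and the compact set.}
Let $G$ be the linear span of $\bigcup D_k$. For $c=2,4$, define a seminorm on $G$
by
$$
\|v\|_c:=\inf\Bigl\{\sum_j|a_j|\,c^{-k_j}:v=\sum_ja_jd_j,\ d_j\in D_{k_j}\Bigr\}\, ,
$$
the sums being finite. Let $Z$ and $Z_1$ be the Hausdorff completions of $G$ for
$\|\cdot\|_2$ and $\|\cdot\|_4$, respectively. Let $J:G\to Z$ and $T:Z\to Z_1$ be
the canonical mappings. We have $|\la v,v'\ra|\leq\|v\|_4\|v'\|_4$. So the form
extends continuously to $Z_1$, and we pull it back to $Z$ by $T$.

Each $D_k$ is bounded in a finite dimensional space, and hence is precompact for
every seminorm. The unit ball of $Z$ is the closed absolutely convex hull of
$\bigcup2^kJ(D_k)$, and $\|2^kd\|_4\leq2^{-k}$ for $d\in D_k$. Therefore $T$ is
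compact. Since $\|d\|_2\leq2^{-k}$ for $d\in D_k$, it follows from (\ref{sum}) that
the closure $K$ of $\bigcup J(C_k)$ in $Z$ is compact.

Let $x=\sum d_i$ and $x'=\sum d'_i$ be two points of $\bigcup C_k$, written as in
(\ref{sum}). The vectors $d_0,d'_0$ are outcomes of the first tree along words
$\sigma,\sigma'$ of length $n_1$. Let $\kappa$ be the length of the common initial
part of these words, divided by $n_1$. Then
$|\la d_0,d'_0\ra-\kappa|\leq\gamma_1$, and (\ref{tri}) gives
$$
|\la x,x'\ra-\kappa|\leq\gamma_1+25\sum_{k\geq1}\eta_k<\delta\, .
$$
For each word $\tau$ of length $n_1/2$, let $K_\tau$ be the closure of the set of
points $Jx$ for which $x$ has such a representation with $\sigma$ beginning by
$\tau$. These sets satisfy (c).

{\it The homomorphism.}
Let $I$ be the ideal, in the algebra of continuous polynomials on $Z$, generated by
$P-1$ and the linear forms $\la\cdot,Jv\ra$ $(v\in G)$. We claim that
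\begin{equation}
\label{proper}
\|1-g\|_K\geq1\qquad(g\in I)\, .
\end{equation}
Write $g=(P-1)Q^0+\sum_{j=1}^m\la\cdot,Jv_j\ra Q^j$. Take $k\geq2+\max_j\deg Q^j$
so large that all the $v_j$ belong to $V_{k-1}$. Let $\Pi$ be a linear projection
of $V_k$ onto the span of $C_k$, and define
$$
g_k(v):=(\la v,v\ra-1)\,Q^0(J\Pi v)+\sum_{j=1}^m\la v,v_j\ra\,Q^j(J\Pi v)
\qquad(v\in V_k)\, .
$$
This polynomial has degree at most $k$, and agrees with $g\circ J$ on $C_k$.
Moreover $g_k(Y_k)=0$, because $\la Y_k,Y_k\ra=1$ and $Y_k$ is orthogonal to
$V_{k-1}$. By Proposition~\ref{moments},
$$
1=|\E\,(1-g_k)(Y_k)|\leq\sup_{C_k}|1-g_k|\leq\|1-g\|_K\, ,
$$
as claimed.

By (\ref{proper}), the closure of $I$ in the Banach algebra ${\cal P}(K)$ is a
proper ideal. So it is annihilated by a homomorphism $\phi$ of ${\cal P}(K)$. Every
entire function restricts to an element of ${\cal P}(K)$, so we may regard $\phi$
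as a homomorphism on $\Hol(Z)$. It satisfies (a), and $\phi(P)=1$.

Represent $\phi$ by a probability measure on $K$, and let $z_0\in Z$ be its
barycentre. Then $\phi(\ell)=\ell(z_0)$ for $\ell\in Z^*$. In particular,
$\la z_0,Jv\ra=0$ for all $v\in G$, and hence $\la z_0,z\ra=0$ for all $z\in Z$.
Replace $K$ and the $K_\tau$ by their translates by $-z_0$, and replace $\phi$ by
$f\mapsto\phi(f(\cdot-z_0))$. The translation changes no value of the form, so now
(a), (b) and (c) hold in $Z$.

{\it The choice of $X$.}
Suppose that $T=T_2T_1$, where $T_1:Z\to X$ is an operator and $T_2:X\to Z_1$ is a
compact operator. Give $X$ the form $\la T_2x,T_2x'\ra$, the compact sets $T_1(K)$
and $T_1(K_\tau)$, and the homomorphism $f\mapsto\phi(f\circ T_1)$. Conditions (a),
(b) and (c) are preserved. Since $P$ factors through the compact operator $T_2$, it
belongs to $\Hwbu(X)$.

Every compact operator is the product of two compact operators through a closed
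subspace of $c_0$ \cite[Theorem~17.1.4]{J}. This gives the first choice of $X$.
Factoring the first of these two operators through a reflexive space \cite{DFJP},
and passing to the closure of the image of the separable space $Z$, we obtain the
second.
\finesp

\section{Spectra, approximation and extension}
\label{appl}

In the next four results, $X$, $K$, $P$ and $\phi$ are those of
Theorem~\ref{main}. By condition (a), $\phi$ extends to a homomorphism of
${\cal P}(K)$, which we denote by the same letter.

\begin{Cor}
The homomorphism $\phi$ is continuous on $\Hol(X)$ for the compact open topology,
and is not the evaluation at a point of $X$. Its restriction to $\Hwbu(X)$ is
continuous, and is not the evaluation at a point of $X^{**}$.
\end{Cor}

\Proof
Continuity follows from (a). An evaluation which vanishes on $X^*$ is the
evaluation at the origin, so it vanishes at $P$.
\finesp

The {\it polynomial hull\/} of $K$ is the set of all $x\in X$ such that
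$|Q(x)|\leq\|Q\|_K$ for every continuous polynomial $Q$ on $X$. A compact set is
{\it polynomially convex\/} if it equals its hull. The Oka--Weil theorem would
assert that a function holomorphic near such a set is a uniform limit of continuous
polynomials on it.

\begin{Th}
\label{okaweil}
There are a polynomially convex compact set $L\subset X$ and a function, locally
constant on a neighbourhood of $L$, which is not a uniform limit on $L$ of
continuous polynomials.
\end{Th}

\Proof
Let $L$ be the polynomial hull of $K$. Applying the defining inequality to the
Taylor sums of $e^\ell$ $(\ell\in X^*)$, we see that $L$ lies in the closed convex
hull of $K$. So $L$ is compact, and it is polynomially convex. Moreover,
$\re P\geq1-\delta$ on $L$.

Each $x\in L$ can be written as $\sum q_\tau x_\tau$, where $(q_\tau)$ is a
probability vector and $x_\tau$ belongs to the closed convex hull of $K_\tau$. For
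two vectors $x,x'$ represented in this way, condition (c) gives
\begin{equation}
\label{conv}
\frac12\sum q_\tau q'_\tau-\delta\leq\re\la x,x'\ra
\leq\frac12+\frac12\sum q_\tau q'_\tau+\delta\, .
\end{equation}
If $x\in L$, taking the same representation twice yields
$\max q_\tau\geq\sum q_\tau^2\geq1-4\delta$. Let $L_\tau$ be the set of points of
$L$ which have a representation with $q_\tau\geq1-4\delta$. These sets are compact
and cover $L$. They are disjoint: a point $x$ belonging to two of them would satisfy
$\re P(x)\leq\frac12+5\delta$, by (\ref{conv}). Hence the characteristic function
$\chi_\tau$ of $L_\tau$ extends to a locally constant function near $L$.

Suppose that all the $\chi_\tau$ belong to ${\cal P}(L)$. Since $K\subset L$, we can
regard $\phi$ as a homomorphism of ${\cal P}(L)$. The $\chi_\tau$ are idempotents
with sum $1$, so $\phi(\chi_\tau)=1$ for some $\tau$. Choose $c\in K_\tau$, and put
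$\ell:=\la\cdot,c\ra$. By (\ref{conv}), $\re\ell\geq\frac12-3\delta>0$ on $L_\tau$.
Since $\phi(\ell)=0$, we get
$$
1=\phi(\chi_\tau e^{-\ell})\leq\|e^{-\ell}\|_{L_\tau}<1\, ,
$$
a contradiction.
\finesp

For an open ball $B$ centred at the origin, let $\Hol(B)$, $\Hol^\infty(B)$ and
${\cal A}_u(B)$ be the algebras of all, of bounded, and of uniformly continuous
holomorphic functions on $B$. The {\it cluster set\/} of $f$ at the origin consists
of the limits of $f$ along weakly null nets in $B$. The {\it cluster value
theorem\/} at the origin, for one of the last two algebras, asserts that this set is
formed by the values at $f$ of all the homomorphisms which vanish on $X^*$
\cite{ACGLM}.

\begin{Th}
\label{ball}
Let $B$ be the open unit ball of any equivalent norm on $X$. There are $t>0$ and
$\ell_1,\ldots,\ell_r\in X^*$ such that:

{\rm (a)} $|t^2-P|+|\ell_1|+\cdots+|\ell_r|$ has a positive lower bound on $B$, but
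$t^2-P,\ell_1,\ldots,\ell_r$ generate a proper ideal of $\Hol(B)$;

{\rm (b)} the cluster value theorem fails at the origin for $\Hol^\infty(B)$ and for
${\cal A}_u(B)$;

{\rm (c)} if $N:=\bigcap\ker\ell_i$, the function $1/(t^2-P)$ is bounded and
holomorphic on $B\cap N$, and has no holomorphic extension to $B$.
\end{Th}

\Proof
Choose $t>0$ with $tK\subset B$. If $f\in\Hol(B)$, the function $x\mapsto f(tx)$
belongs to ${\cal P}(K)$. Applying $\phi$ to it, we obtain a homomorphism $\psi$ on
$\Hol(B)$ which vanishes on $X^*$ and satisfies $\psi(P)=t^2$. Since $P$ is weakly
continuous on $B$, there are $\ell_1,\ldots,\ell_r\in X^*$ such that
$|P(x)|\leq t^2/2$ whenever $x\in B$ and $\max|\ell_i(x)|\leq1$. This gives the lower
bound in (a), and the ideal lies in the kernel of $\psi$. The cluster set of $P$ at
the origin is $\{0\}$, whence (b).

Suppose that $g\in\Hol(B)$ extends the function in (c). Then $f:=(t^2-P)g-1$
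vanishes on $B\cap N$, so each term $Q$ of its Taylor series at the origin vanishes
on $N$. Let $\Pi$ be a continuous projection of $X$ onto $N$. Since the identity
minus $\Pi$ has finite rank, $Q=Q-Q\circ\Pi$ is a finite sum of products of linear
forms and continuous polynomials. Hence $\psi(Q)=0$. The series converges uniformly
on $tK$, so $\psi(f)=0$. On the other hand, $\psi(t^2-P)=0$ gives $\psi(f)=-1$.
\finesp

\begin{Cor}
There is a closed subspace $X_1$ of finite codimension in $X$ on whose open unit ball
$\Omega$ the first Cousin problem is not always solvable. In particular,
$H^1(\Omega,{\cal O})\neq0$.
\end{Cor}

\Proof
Join the subspace $N$ of Theorem~\ref{ball} to $X$ by a finite chain of closed
subspaces, each a hyperplane in the next. By (c), extension fails at some step. So
there are a subspace $X_1$ in the chain, a nonzero $\ell\in X_1^*$, and a holomorphic
function $f$ on $\Omega\cap\ker\ell$ with no holomorphic extension to
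$\Omega:=B\cap X_1$. Let $\Pi$ be a continuous projection of $X_1$ onto $\ker\ell$.
The open sets
$$
\Omega_0:=\{x\in\Omega:\Pi x\in\Omega\}\, ,\qquad
\Omega_1:=\{x\in\Omega:\ell(x)\neq0\}
$$
cover $\Omega$. Suppose that $(f\circ\Pi)/\ell=g_0-g_1$ on $\Omega_0\cap\Omega_1$,
with $g_i$ holomorphic on $\Omega_i$. Then $f\circ\Pi-\ell g_0$ on $\Omega_0$ and
$-\ell g_1$ on $\Omega_1$ define a holomorphic extension of $f$, which is impossible.
\finesp

We finish by showing that no such homomorphism exists on a UMD space. Such a space
$X$ is reflexive and, for $1<m<\infty$, the Riesz projection $x\mapsto x^+$, which
retains the Fourier coefficients of strictly positive index, is bounded on
$L_m(\T;X)$ \cite{HNVW}.

We also need a theorem of Poletsky \cite{Po} (see also \cite{LS}). Let $a$ be a point
of the polynomial hull of a compact set $M\subset\C^n$. Then there is a uniformly
bounded sequence of holomorphic mappings $F_j$ from the unit disc into $\C^n$,
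continuous on the closed disc, such that $F_j(0)=a$ and ${\rm dist}(F_j,M)\to0$ in
measure on $\T$.

\begin{Th}
If $X$ is a UMD space, every continuous homomorphism on $\Hwbu(X)$ is the evaluation
at a point of $X$.
\end{Th}

\Proof
Let $\phi$ be such a homomorphism. Since $X$ is reflexive, we can assume, after a
translation, that $\phi$ vanishes on $X^*$. There is a closed ball $A$ centred at the
origin such that $|\phi(f)|\leq\sup_A|f|$ for all $f\in\Hwbu(X)$. The Taylor series of
$f$ at the origin has its terms in $\Hwbu(X)$, and converges in this algebra. So it is
enough to prove that $\phi(P)=0$ for each $m$-homogeneous $P\in\Hwbu(X)$, $m\geq2$.

By \cite{GG}, we can write $P=Q\circ T$, with $T$ a compact operator and $Q$ a
continuous $m$-homogeneous polynomial. Given $\epsilon>0$, the compactness of $T^*$
provides an operator $\Lambda:X\to\C^n$ such that
$$
\|Tx\|\leq\epsilon\|x\|+\|\Lambda x\|\qquad(x\in X)\, .
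$$
The set $M:=\{(\Lambda x,P(x)):x\in A\}$ is compact, and $(0,\phi(P))$ lies in its
polynomial hull. Let $(g_j,h_j)$ be the mappings given by Poletsky's theorem. We can
choose simple functions $x_j:\T\to A$ such that
$$
\Lambda x_j-g_j\to0\, ,\qquad P(x_j)-h_j\to0\qquad\text{in }L_m\, .
$$
Since $g_j(0)=0$, we have $g_j^+=g_j$. Hence
$$
\Lambda(x_j-x_j^+)=(\Lambda x_j-g_j)-(\Lambda x_j-g_j)^+\to0\qquad\text{in }L_m\, .
$$
The functions $x_j$ and $x_j^+$ are bounded in $L_m(\T;X)$ by a constant independent
of $j$ and $\epsilon$. So $\limsup\|T(x_j-x_j^+)\|_{L_m}\leq c_1\epsilon$, and
H\"older's inequality gives
$$
\limsup_j\Bigl|\int P(x_j)-\int P(x_j^+)\Bigr|\leq c_2\epsilon\, ,
$$
where $c_1$ and $c_2$ do not depend on $\epsilon$. The second integral is zero, since
$x_j^+$ is a limit in $L_m$ of trigonometric polynomials with strictly positive
frequencies. The first one tends to $\phi(P)$, since $\int h_j=h_j(0)=\phi(P)$.
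Therefore $|\phi(P)|\leq c_2\epsilon$, and so $\phi(P)=0$.
\finesp

Thus the space in Theorem~\ref{main} can be reflexive, but cannot be a UMD space. We
do not know whether it can be superreflexive.

\end{document}
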